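# Oscillatory integral operators with low-order degeneracies: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp $L^2$ estimates of Greenleaf and Seeger for oscillatory integral operators with corank one singularities of type $\le2$ on both sides, or of type $\le3$ on one side. Two-sided cusps and one-sided swallowtails are special cases. The two-sided estimate comes from a one-parameter dyadic decomposition and Schur's test. The one-sided estimate in dimension $d$ is deduced from the two-sided estimate in dimension $2d-1$, and the rank need not drop simply.

## 1. Introduction

Given open subsets $\Omega_L,\Omega_R$ of $\mathbb R^d$, a real phase $\Phi\in C^\infty(\Omega_L\times\Omega_R)$ and an amplitude $\sigma\in C_0^\infty(\Omega_L\times\Omega_R)$, we consider the $L^2$ operator norm of
$$
T_\lambda f(x)=T_\lambda[\sigma]f(x)=\int e^{i\lambda\Phi(x,z)}\sigma(x,z)f(z)\,dz,\qquad \lambda\ge1. \tag{1.1}
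$$
Its rate of decay depends on the singularities of the two projections of the associated canonical relation,
$$
\pi_L(x,z)=(x,\Phi_x(x,z)),\qquad \pi_R(x,z)=(z,-\Phi_z(x,z)).
$$
Both maps are singular exactly where $\det\Phi_{xz}=0$.

In the absence of singular points one has Hörmander's bound $O(\lambda^{-d/2})$ [9]. For singularities of corank one it is convenient to write bounds as $O(\lambda^{-(d-1)/2-\alpha})$. Two-sided folds give $\alpha=1/3$ (Melrose and Taylor [10], Pan and Sogge [12]). Greenleaf and Seeger obtained $\alpha=1/4$ for one-sided folds [5] and $\alpha=1/6$ for one-sided cusps [6]. Comech [2] found the sharp exponent for a fold paired with a projection of finite type. For two-sided cusps, Comech and Cuccagna [3] reached every $\alpha<1/4$. Further results are surveyed in [8]. Our purpose is to give a simpler proof of the following theorem.

**Theorem** (Greenleaf and Seeger [7]).

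*(i) If one of $\pi_L,\pi_R$ has no singularities other than folds, cusps and swallowtails, then $\|T_\lambda\|\lesssim\lambda^{-(d-1)/2-1/8}$.*

*(ii) If neither projection has singularities other than folds and cusps, then $\|T_\lambda\|\lesssim\lambda^{-(d-1)/2-1/4}$.*

As in [7], we work under more general finite type conditions. A map $\pi$ of corank $\le1$ between manifolds of equal dimension can be written locally as $\pi(w,t)=(w,G(w,t))$ with $t\in\mathbb R$. Then $V=\partial_t$ is a *kernel field* for $\pi$, and $\det D\pi=VG$.

**Definition** ([2], [7]). The map $\pi$ is *of type $\le r$ at $P$* if it has corank $\le1$ there and $V^j(\det D\pi)(P)\ne0$ for some $0\le j\le r$.

The choice of coordinates does not matter. Near a singular point, another choice multiplies $V$ and $\det D\pi$ by nonvanishing functions and adds to $V$ a field divisible by $\det D\pi$. Folds, cusps and swallowtails have the normal forms $G=t^{r+1}+w_1t+\dots+w_{r-1}t^{r-1}$ with $r=1,2,3$ (see [11]), so they are of type $\le r$. The Theorem is therefore contained in the next two statements.

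**Theorem 1.1.** *Let $\pi_L$ and $\pi_R$ be of type $\le2$ at every point of a compact set $\Gamma$, and let $\operatorname{supp}\sigma\subset\Gamma$. Then*
$$\|T_\lambda\|\le C\lambda^{-(d-1)/2-1/4}.$$
*The constant is uniform for phases in a $C^\infty$ neighborhood of $\Phi$ and for amplitudes in any $C^\infty$-bounded family supported in $\Gamma$.*

**Theorem 1.2.** *If $\pi_L$ is of type $\le3$ on $\operatorname{supp}\sigma$, then*
$$\|T_\lambda\|\le C\lambda^{-(d-1)/2-1/8}.$$

Taking adjoints gives Theorem 1.2 for $\pi_R$. Both results are local, so $\Phi$ need only be defined near $\Gamma$ or $\operatorname{supp}\sigma$. They are Theorems 1.1 and 1.2 of [7], except that the second is stated there under the extra hypothesis that $\nabla\det\Phi_{xz}\neq0$ at singular points. Their consequences for Fourier integral operators and restricted X-ray transforms can be found in [7].

The proof of Theorem 1.1 in [7] decomposes dyadically in three quantities: the determinant and its derivatives along the two kernel fields. It starts from two estimates on small boxes, one taken from [3] and one of Calderón–Vaillancourt type. It then assembles the boxes by three successive Cotlar–Stein arguments, and it also invokes the fold theorem of [5]. Theorem 1.2 is derived there using canonical transformations, stationary phase, and the results of [5] and [6].

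Here only the determinant is decomposed dyadically. Plancherel's theorem replaces each piece by a vector-valued operator $\mathbf T$, and we apply Schur's test to $\mathbf T\mathbf T^*$. Since that test looks at one row of the kernel at a time, the direction and scale of the integration by parts may depend on the row. Thus there are no boxes to reassemble. For Theorem 1.2 we turn the frequency variables into convolution variables, which produces an operator of the form (1.1) directly. No earlier estimate for oscillatory integral operators is used.

Several ingredients are borrowed. Decomposing by the size of the determinant is due to Phong and Stein [13]; see also Cuccagna [4]. The sign cutoffs in (2.6), the cutoffs in $\Phi_{x'}$ in (2.7), and inequalities like Lemma 3.1 appear in the work of Comech [1], [2]. The length $\ell$ in §3 corresponds to the long side of the boxes in [3] and [7]. In one dimension, a scale that varies with the row occurs in the operator van der Corput lemma of Phong, Stein and Sturm [14]. The slicing and rescaling in §4, and the idea of reducing one-sided to two-sided estimates, come from [5], [6] and [7].

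## 2. Estimates under two-sided type two conditions

### Choice of coordinates

Write $x=(x',x_d)$ and $z=(z',z_d)$; if $d=1$ the primed variables are absent. After a partition of unity, a translation and permutations of the coordinates, we may assume that $\sigma$ is supported near the origin and that $\Phi_{x'z'}(0,0)$ is invertible.

Let $U$ be a ball about $0\in\mathbb R^d$, so small that all averages of values of $\Phi_{x'z'}$ on $U\times U$ are uniformly invertible. For $x,y,z,w\in U$ we then have
$$
\begin{aligned}
|z-w|&\approx|\Phi_{x'}(x,z)-\Phi_{x'}(x,w)|+|z_d-w_d|,\\
|x-y|&\approx|\Phi_{z'}(x,z)-\Phi_{z'}(y,z)|+|x_d-y_d|,
\end{aligned}\tag{2.1}
$$
and $(x,\Phi_{x'},z_d)$ and $(z,\Phi_{z'},x_d)$ are two coordinate systems on $U\times U$. Let $V_L$ be $\partial/\partial z_d$ in the first system and $V_R$ be $\partial/\partial x_d$ in the second. These are kernel fields for $\pi_L$ and $\pi_R$.

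Suppose that the upper left $(d-1)\times(d-1)$ block $M'$ of a $d\times d$ matrix $M$ is invertible. Then there is a unique vector $\nu(M)$ with last coordinate $1$ for which $M\nu(M)$ is a multiple of $e_d$. By Cramer's rule,
$$
M\nu(M)=s(M)e_d,\qquad s(M)=\det M/\det M'. \tag{2.2}
$$
Index the rows of $\Phi_{xz}$ by $x$ and put $h_0=s(\Phi_{xz})$. Then
$$V_L=\nu(\Phi_{xz})\cdot\nabla_z,\qquad V_L\Phi_{x'}=0,\qquad V_L\Phi_{x_d}=h_0.$$

So far only the corank condition has been used. To treat types $0$, $1$ and $2$ together, set $h=e^{\tau(x_d+z_d)}h_0$ with $\tau\in\mathbb R$. For $V=V_L$ or $V_R$ we have, at the origin,
$$V^2h=V^2h_0+2\tau Vh_0+\tau^2h_0 .$$
By hypothesis neither of these two polynomials in $\tau$ is identically zero. Fixing a suitable $\tau$ and shrinking $U$, we obtain
$$
|V_L^2h|\ge c,\qquad |V_R^2h|\ge c\qquad\text{on }U\times U, \tag{2.3}
$$
with $c>0$. Finally, in each of the two coordinate systems we fix a closed cube about the base point which lies in $U\times U$. We take $\operatorname{supp}\sigma$ in the interior of both cubes.

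These choices persist under small perturbations of $\Phi$. The constants below depend only on them and on finitely many derivatives of $\Phi$, $\sigma$ and the cutoff functions. This will give the uniformity asserted in Theorem 1.1.

**Theorem 2.1.** *Let $A\ge1$ be sufficiently large, depending on $\Phi$. Let $\beta\in C_0^\infty(\mathbb R)$ and $\lambda^{-1/2}\le\delta\le1$. Assume that*
$$
\delta=\lambda^{-1/2}\qquad\text{or}\qquad \beta=0\ \text{ on }[-A,A]. \tag{2.4}
$$
*Then*
$$
\|T_\lambda[\sigma\beta(h/\delta)]\|\le C_\beta\,\lambda^{-d/2}\delta^{-1/2}. \tag{2.5}
$$

**Proof of Theorem 1.1.** We may take $A\ge\sup|h|$. Choose $\beta_0\in C_0^\infty(\mathbb R)$ equal to $1$ on $[-2A,2A]$. The function $\beta_1(t)=\beta_0(t)-\beta_0(2t)$ vanishes on $[-A,A]$. With $\delta_l=2^l\lambda^{-1/2}$,
$$1=\beta_0(h/\delta_0)+\sum_{l\ge1}\beta_1(h/\delta_l),$$
and the terms with $\delta_l>1$ are zero. Hence (2.5) gives
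$$\|T_\lambda\|\lesssim\lambda^{-d/2}\sum_{l\ge0}\delta_l^{-1/2}\lesssim\lambda^{-d/2+1/4}.\qquad\square$$

### Localization

We now fix $\beta$, $\delta$, $\lambda$ as in Theorem 2.1. Splitting $\beta$ into finitely many pieces, we may assume that it is supported in an interval of length $1$.

Let $\rho$ be smooth and supported in $[-1,\infty)$, with $\rho(t)+\rho(-t)=1$. It suffices to estimate $T_\lambda[a]$ for each of the four amplitudes
$$
a=\sigma\,\beta(h/\delta)\,\rho\big(\pm V_Lh/\sqrt\delta\big)\,\rho\big(\pm V_Rh/\sqrt\delta\big). \tag{2.6}
$$
Choose $\chi\in C_0^\infty(\mathbb R^{d-1})$ whose integer translates sum to $1$, and write
$$
a=\sum_{j\in\mathbb Z^{d-1}}a_j,\qquad a_j=a\,\chi(\Phi_{x'}/\delta-j). \tag{2.7}
$$

**Definition.** A family of amplitudes $(b_j)$ is *admissible* if $\operatorname{supp}b_j\subset\operatorname{supp}a_j$ and
$$
b_j=B\Big(x,\ z,\ \frac h\delta,\ \frac{V_Lh}{\sqrt\delta},\ \frac{V_Rh}{\sqrt\delta},\ \frac{\Phi_{x'}}\delta-j\Big). \tag{2.8}
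$$
Here $B$ vanishes when its last argument is outside $\operatorname{supp}\chi$. It may depend on $\lambda$ and $\delta$, but $B$ and each of its derivatives must be bounded uniformly in these parameters.

The family $(a_j)$ is itself admissible.

### The two basic estimates

**Proposition 2.2.** *There is an admissible family $(b_j)$ such that, for all $f\in L^2$,*
$$\|T_\lambda[a]f\|_2^2\lesssim\sum_j\|T_\lambda[b_j]f\|_2^2 .$$

**Proposition 2.3.** *Let $(b_j)$ be admissible, and let $K_{jk}$ be the kernel of $T_\lambda[b_j]T_\lambda[b_k]^*$. Then*
$$\sup_{x,j}\ \sum_k\int|K_{jk}(x,y)|\,dy\lesssim\lambda^{-d}\delta^{-1}.$$

**Proof of Theorem 2.1.** Take $(b_j)$ from Proposition 2.2 and define $\mathbf T:L^2(\mathbb R^d)\to L^2(\mathbb R^d\times\mathbb Z^{d-1})$ by $\mathbf Tf(x,j)=T_\lambda[b_j]f(x)$. The kernel $K_{jk}(x,y)$ of $\mathbf T\mathbf T^*$ is Hermitian, so Proposition 2.3 bounds its columns as well as its rows. By Schur's test,
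$$\|T_\lambda[a]\|^2\lesssim\|\mathbf T\mathbf T^*\|\lesssim\lambda^{-d}\delta^{-1}.\qquad\square$$

## 3. Proofs of Propositions 2.2 and 2.3

### A preliminary lemma

Condition (2.3) is used only in the following lemma.

**Lemma 3.1.** *If $(x,z)$ and $(x,w)$ lie in $\operatorname{supp}a$, then*
$$
|z-w|^2+|z_d-w_d|\min\{|V_Lh(x,z)|,|V_Lh(x,w)|\}\le C\big(\delta+|\Phi_{x'}(x,z)-\Phi_{x'}(x,w)|\big). \tag{3.1}
$$
*If $(x,z)$ and $(y,z)$ lie in $\operatorname{supp}a$, then*
$$
|x-y|^2\le C\big(\delta+|\Phi_{z'}(x,z)-\Phi_{z'}(y,z)|\big). \tag{3.2}
$$
*The constant $C$ does not depend on $\beta$ or $A$.*

*Proof.* Fix $x$ and regard $h$ as a function $F(\xi,t)$ of $(\xi,t)=(\Phi_{x'},z_d)$, defined on a cube. Its values at the two given points differ by at most $\delta$. In view of (2.3) and (2.6), we may change the sign of $F$, and then that of $t$, so that $F_{tt}\ge c$ on the cube and $F_t\ge-\sqrt\delta$ at both points.

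Label the points $(\xi_1,t_1)$, $(\xi_2,t_2)$ so that $r=t_2-t_1\ge0$. Taylor's formula gives
$$
\delta+C|\xi_1-\xi_2|\ \ge\ F(\xi_1,t_2)-F(\xi_1,t_1)\ \ge\ r|F_t(\xi_1,t_1)|-2r\sqrt\delta+\tfrac c2r^2 .
$$
Since $2r\sqrt\delta\le\frac c4r^2+\frac4c\delta$, this and (2.1) imply (3.1). Exchanging the roles of $x$ and $z$ gives (3.2). $\square$

### Proof of Proposition 2.2

Let $\omega_j(\xi')=(1+|\xi'/(\lambda\delta)-j|^2)^d$, so that $\sum_j\omega_j^{-2}\lesssim1$. By Plancherel's theorem in $x'$ and the Cauchy–Schwarz inequality in $j$,
$$
\Big\|\sum_jT_\lambda[a_j]f\Big\|_2^2\lesssim\sum_j\big\|\omega_j(-i\nabla_{x'})T_\lambda[a_j]f\big\|_2^2 .
$$
The operator $\omega_j(-i\nabla_{x'})$ is a fixed polynomial in the operators $P_n=(i\lambda\delta)^{-1}\partial_{x_n}-j_n$, $n<d$. For any amplitudes $b_j$,
$$
P_nT_\lambda[b_j]=T_\lambda\Big[\Big(\frac{\Phi_{x_n}}\delta-j_n\Big)b_j+\frac1{i\lambda\delta^2}\,\delta\,\partial_{x_n}b_j\Big].
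$$
If $(b_j)$ is admissible, so is the family in brackets, by the chain rule and $\lambda\delta^2\ge1$. Starting from $(a_j)$ and iterating, we obtain the proposition. $\square$

### Proof of Proposition 2.3

The kernel in question is
$$
K_{jk}(x,y)=\int e^{i\lambda\psi(z)}\,b_j(x,z)\overline{b_k(y,z)}\,dz,\qquad \psi(z)=\Phi(x,z)-\Phi(y,z).
$$

*Step 1: the support.* Fix $x$ and $j$, and let $S=\{z:(x,z)\in\operatorname{supp}a_j\}$. We may assume that $S$ is not empty. Let $z^0$ minimize $|V_Lh(x,\cdot)|$ on $S$, and put
$$m_0=\sqrt\delta+|V_Lh(x,z^0)|.$$
On $S$ the function $\Phi_{x'}(x,\cdot)$ varies by $O(\delta)$. So (3.1) shows that $|z-z^0|\lesssim\sqrt\delta$ and $|z_d-z_d^0|\lesssim\delta/m_0$ for $z\in S$. Computing in the coordinates $(\Phi_{x'},z_d)$, we get
$$
|S|\lesssim\delta^d/m_0. \tag{3.3}
$$

Now fix $y$ and $k$ as well, and put
$$m=m_0+|x-y|,\qquad \ell=\delta/m,\qquad u=x_d-y_d .$$
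Since $\sqrt\delta\le m\lesssim1$, we have $\delta\lesssim\ell\le\sqrt\delta$. Let $V$ be the *constant* vector field in $z$ that agrees with $V_L$ at $(x,z^0)$. We shall integrate by parts with the constant fields
$$Z=(Z_1,\dots,Z_d)=(\delta\partial_{z_1},\dots,\delta\partial_{z_{d-1}},\ \ell V).$$
All pointwise estimates below are made on the set $E=\{z\in S:(y,z)\in\operatorname{supp}a_k\}$, where
$$
|x-y|+|z-z^0|\lesssim m. \tag{3.4}
$$

*Step 2: the amplitude.* Let $F$ be $h$ or a component of $\Phi_{x'}$. Then $|VF(x,z^0)|\le m_0$, and by (3.4) we have $VF=O(m)$ at both $(x,z)$ and $(y,z)$. At these points
$$Z^\gamma F=O(\delta)\qquad(\gamma\ne0);$$
this follows from $\ell m=\delta$ when $|\gamma|=1$, and from $\ell^2\le\delta$ when $|\gamma|\ge2$. Also $Z^\gamma(V_Lh)$ and $Z^\gamma(V_Rh)$ are $O(\ell)=O(\sqrt\delta)$ for $\gamma\neq0$. The chain rule, applied to (2.8), yields
$$
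Z^\gamma\big[b_j(x,z)\overline{b_k(y,z)}\big]=O(1)\qquad\text{for all }\gamma. \tag{3.5}
$$

*Step 3: the phase.* Set $\Lambda=(1+\lambda^2|Z\psi|^2)^{1/2}$ and note that $\lambda\delta|\psi_{z'}|\le\Lambda$. We claim that
$$
\lambda\delta\ell\,|x-y|\lesssim\Lambda \tag{3.6}
$$
and
$$
\lambda|Z^\gamma\psi|\lesssim\Lambda\qquad(\gamma\ne0). \tag{3.7}
$$

Both claims rest on one identity. We have $\psi_z=(x-y)^tM$, where
$$M=M(x,y,z)=\int_0^1\Phi_{xz}(y+\theta(x-y),z)\,d\theta .$$
Put $H=s(M)$, and define $R$ by $\nu(M)\cdot\nabla_z=V+R\cdot\nabla_{z'}$. By (2.2),
$$
V\psi=uH-R\cdot\psi_{z'}\qquad\text{for all }z\in U. \tag{3.8}
$$
The functions $H$ and $R$ have bounded derivatives in $(y,z)$. At $(y,z)=(x,z^0)$ we have $R=0$ and
$$|VH|=|V_Lh_0|\lesssim|V_Lh|+|h|\lesssim m_0 .$$
Thus (3.4) gives, on $E$,
$$
|R|+|VH|\lesssim m. \tag{3.9}
$$

We first prove (3.6). If $\delta=\lambda^{-1/2}$, its left side is at most $\lambda\delta\ell m=1$. In the other case of (2.4), the numbers $h(x,z)$ and $h(y,z)$ have the same sign and modulus at least $A\delta$. The function
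$$H(x,y,z)-\tfrac12\big(h_0(x,z)+h_0(y,z)\big)$$
is symmetric in $(x,y)$ and vanishes for $x=y$, so it is $O(|x-y|^2)$. Using (3.2), we find
$$|H|\ge c_1A\delta-C_1(\delta+|\psi_{z'}|),$$
with $c_1,C_1>0$ independent of $A$ and $\beta$. The requirement on $A$ in Theorem 2.1 is that $c_1A\ge C_1+1$. Then $\delta\le|H|+C_1|\psi_{z'}|$. Multiply this by $\ell|u|$ and use (3.8), (3.9) and $|u|\le m$ to get
$$
\delta\ell|u|\lesssim\ell|V\psi|+\ell m|\psi_{z'}|\lesssim|Z\psi| .
$$
Since $|x-y|\lesssim|u|+|\psi_{z'}|$ by (2.1), this proves (3.6).

Inequality (3.7) is trivial for $|\gamma|=1$. Every $z$-derivative of $\psi$ is $O(|x-y|)$, and $\ell^3\le\delta\ell$. Hence $|Z^\gamma\psi|\lesssim\delta\ell|x-y|$ whenever $|\gamma|\ge2$ and $Z^\gamma\ne Z_d^2$. For the remaining derivative, differentiate (3.8) and use (3.9):
$$
\begin{aligned}
|Z_d^2\psi|&=\ell^2\,\big|u\,VH-(VR)\cdot\psi_{z'}-R\cdot V\psi_{z'}\big|\\
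&\lesssim\ell^2\big(m|x-y|+|\psi_{z'}|\big)\ \le\ \delta\ell|x-y|+\delta|\psi_{z'}| .
\end{aligned}
$$
In each case (3.7) follows from (3.6).

*Step 4: integration.* The operator $\mathcal L=\Lambda^{-2}(1-i\lambda\,Z\psi\cdot Z)$ satisfies $\mathcal Le^{i\lambda\psi}=e^{i\lambda\psi}$. By (3.7), its coefficients and all their $Z$-derivatives are $O(\Lambda^{-1})$ on $E$. Integrating by parts $2d+2$ times and using (3.5), we obtain
$$|K_{jk}(x,y)|\lesssim\int_E\Lambda^{-2d-2}\,dz .$$

By (3.2) and $\lambda\delta^2\ge1$,
$$\frac m{m_0}\le1+\frac{|x-y|}{\sqrt\delta}\lesssim1+\frac{|\psi_{z'}|}\delta\lesssim\Lambda .$$
Multiplying this by (3.6) gives $\lambda\delta^2|u|/m_0\lesssim\Lambda^2$. Therefore
$$\Lambda^2\gtrsim1+\lambda\delta|\psi_{z'}|+\lambda\delta^2|u|/m_0 .$$

Each point $(y,z)$ lies in $\operatorname{supp}a_k$ for $O(1)$ values of $k$. For fixed $x$ and $z$, the map $y\mapsto(\psi_{z'},u)$ is bi-Lipschitz on $U$, by (2.1). As $m_0$ does not depend on $y$, we conclude that
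$$
\begin{aligned}
\sum_k\int|K_{jk}(x,y)|\,dy&\lesssim\int_S\int_U\Big(1+\lambda\delta|\psi_{z'}|+\frac{\lambda\delta^2}{m_0}|u|\Big)^{-d-1}dy\,dz\\
&\lesssim|S|\,(\lambda\delta)^{-(d-1)}\frac{m_0}{\lambda\delta^2}.
\end{aligned}
$$
By (3.3) the factor $m_0$ cancels, and the last expression is $O(\lambda^{-d}\delta^{-1})$. $\square$

## 4. One-sided conditions of type three

We first apply Theorem 1.1 in dimension $2d-1$ to a class of operators with frequency variables.

**Lemma 4.1.** *Let $Q\subset\mathbb R^{d-1}$ and $\Theta\subset\mathbb R^d$ be closed balls. Let $g$ be real and smooth near $\Theta$, with $\sum_{n=2}^4|\partial_{z_d}^ng|>0$ on $\Theta$. Suppose that the real phase $\phi(X,Y,z)$ is sufficiently close in $C^\infty$, on a fixed neighborhood of $Q\times Q\times\Theta$, to*
$$\phi^0(X,Y,z)=(X-Y)\cdot z'+g(z).$$
*Let $b$ range over a $C^\infty$-bounded family supported in $Q\times Q\times\Theta$. Then the operators*
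$$\mathcal Hf(X)=\iint e^{i\mu\phi(X,Y,z)}b(X,Y,z)f(Y)\,dY\,dz$$
*on $L^2(\mathbb R^{d-1})$ satisfy $\|\mathcal H\|\lesssim\mu^{-(d-1)-1/4}$, uniformly in $\phi$, $b$ and $\mu>0$.*

*Proof.* The case $\mu\le1$ is trivial. Fix a nonzero $\zeta\in C_0^\infty(\mathbb R^d)$, and define an operator of the form (1.1) on $L^2(\mathbb R^{2d-1})$ by
$$
\mathcal SF(X,v)=\iint e^{i\mu\phi(X,Y,v-w)}\,\zeta(v)\,b(X,Y,v-w)\,F(Y,w)\,dY\,dw .
$$
Let $W$ be a ball containing $\operatorname{supp}\zeta-\Theta$. Substituting $z=v-w$ shows that
$$\mathcal S(f\otimes\mathbf 1_W)=(\mathcal Hf)\otimes\zeta .$$
Hence $\|\mathcal H\|\lesssim\|\mathcal S\|$. In dimension $2d-1$ the bound of Theorem 1.1 is exactly $\mu^{-(d-1)-1/4}$. Because that bound is uniform, it suffices to check the type conditions for the phase
$$\Psi(X,v;Y,w)=(X-Y)\cdot(v'-w')+g(v-w),\qquad v-w\in\Theta .$$

We use the notation of §2, with $(X,v')$ and $(Y,w')$ as the primed variables. The corresponding block of the mixed Hessian is
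$$\begin{pmatrix}0&-I\\-I&-g_{z'z'}\end{pmatrix},$$
which is invertible. The field $V_L$ annihilates $v$ and $\Psi_X=v'-w'$, and $V_Lw_d=1$. The field $V_R$ annihilates $w$ and $\Psi_Y=w'-v'$, and $V_Rv_d=1$. So on functions of $z=v-w$ these fields act as $-\partial_{z_d}$ and $\partial_{z_d}$. In particular,
$$h_0=V_L\Psi_{v_d}=-(\partial_{z_d}^2g)(v-w).$$
By the hypothesis on $g$, both projections are of type $\le2$. $\square$

**Proof of Theorem 1.2.** It suffices to work near one point, which we take to be the origin, with $\Phi_{x'z'}(0,0)$ invertible. If $\det\Phi_{xz}(0,0)\ne0$, Theorem 1.1 applies, so assume that the origin is singular.

Subtract $x\cdot\Phi_x(0,0)$ from $\Phi$, which does not change the norm, and take $(\Phi_{x'}(0,z),z_d)$ as new $z$ variables. Then
$$
\Phi_x(0,z)=(z',g(z)) \tag{4.1}
$$
for a smooth function $g$. On $\{x=0\}$ we have $V_L=\partial_{z_d}$ and $h_0=\partial_{z_d}g$. The type condition therefore says that $\partial_{z_d}^ng(0)\ne0$ for some $n\in\{2,3,4\}$.

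Fix a ball $U$ on which (2.1) holds, and a closed ball $\Theta\subset U$ about $0$ on which $g$ satisfies the hypothesis of Lemma 4.1. We may assume that $\sigma$ is supported in $\{|x|\le\varepsilon\}\times\Theta$, where $\varepsilon$ will be chosen small.

The kernel of $T_\lambda T_\lambda^*$ is
$$K(x,y)=\int e^{i\lambda\psi(z)}\sigma(x,z)\overline{\sigma(y,z)}\,dz,\qquad\psi(z)=\Phi(x,z)-\Phi(y,z).$$
For fixed $x_d,y_d\in[-\varepsilon,\varepsilon]$ it defines an operator $\mathcal K^{x_d,y_d}$ on $L^2(\mathbb R^{d-1})$. We shall prove that
$$
\|\mathcal K^{x_d,y_d}\|\lesssim\lambda^{-(d-1)}(\lambda|x_d-y_d|)^{-1/4}. \tag{4.2}
$$
Since $|t|^{-1/4}$ is locally integrable, the inequalities of Minkowski and Young then give $\|T_\lambda T_\lambda^*\|\lesssim\lambda^{-(d-1)-1/4}$, which is the theorem.

By taking adjoints we may assume that $u=x_d-y_d>0$. Tile $\mathbb R^{d-1}$ by the cubes $Q_j=u(j+[0,1)^{d-1})$, $j\in\mathbb Z^{d-1}$. Split the kernel into the blocks $x'\in Q_j$, $y'\in Q_k$.

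Suppose first that $|j-k|\ge C_0$, where $C_0$ is large and independent of $\varepsilon$. Then $|x'-y'|\ge u$, and (2.1) gives $|\psi_{z'}|\gtrsim|x-y|$. All $z$-derivatives of $\psi$ are $O(|x-y|)$, so integration by parts in $z'$ shows that $|K(x,y)|\lesssim(1+\lambda|x'-y'|)^{-d}$. By Schur's test, these blocks together have norm at most a constant times
$$\int_{|w'|\ge u}(1+\lambda|w'|)^{-d}\,dw'\lesssim\lambda^{-(d-1)}(1+\lambda u)^{-1},$$
which is better than (4.2).

Each cube takes part in only $O(1)$ of the remaining blocks, so it is enough to bound these uniformly, one at a time. Put $p=(uk,y_d)$; the block vanishes unless $|p|\lesssim\varepsilon$. Substitute
$$x=p+u(X,1),\qquad y=p+u(Y,0),\qquad\mu=\lambda u .$$
Then $X$ and $Y$ lie in a fixed bounded set. Choose $\eta\in C_0^\infty(\mathbb R^{d-1})$ equal to $1$ on that set, and a ball $Q$ containing its support. The norm of the block is at most $u^{d-1}\|\mathcal H\|$, where $\mathcal H$ has amplitude
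$$b=\eta(X)\eta(Y)\sigma(x,z)\overline{\sigma(y,z)}$$
and phase
$$
\phi(X,Y,z)=\frac{\psi(z)}u=(X-Y,1)\cdot\int_0^1\Phi_x\big(p+u(Y+\theta(X-Y),\theta),\,z\big)\,d\theta .
$$
The last expression is smooth in $(p,u)$, and by (4.1) it equals $\phi^0$ at $(p,u)=(0,0)$. Since $|p|+u\lesssim\varepsilon$, we can fix $\varepsilon$ so small that all these phases are allowed in Lemma 4.1. The amplitudes $b$ form a bounded family. Hence the block has norm
$$\lesssim u^{d-1}(\lambda u)^{-(d-1)-1/4}=\lambda^{-(d-1)}(\lambda u)^{-1/4},$$
and (4.2) follows. $\square$
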